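\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[section]
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\df}{\operatorname{def}}

\title{The existence of a $2$-factor without short cycles\\ in $2$-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph $G$ of order at least five has a $2$-factor with no cycle of length three or four whenever $\omega(G-X)\leq \frac{1}{2}|X|+\frac{1}{2}$ for every vertex cut $X$, where $\omega$ counts components.
In particular, every $2$-tough graph of order at least four has a triangle-free $2$-factor.
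Both constants in the hypothesis are best possible.
\end{abstract}

\section{Introduction}\label{sec1}

A {\it graph} is finite and has no loops or parallel edges, while a {\it multigraph} may have both.
We write $d_{G}(v)$ for the degree of a vertex $v$, to which a loop contributes $2$, and $\omega(G)$ for the number of components of $G$.
A set $X\subseteq V(G)$ is a {\it cut} if $\omega(G-X)\geq 2$, and $G$ is {\it $t$-tough} if $|X|\geq t\,\omega(G-X)$ for every cut $X$.
A {\it $2$-factor} is a $2$-regular spanning subgraph.
Other terminology follows \cite{D}.

Chv\'{a}tal~\cite{C} conjectured that a sufficiently large constant toughness forces a Hamiltonian cycle.
For $2$-factors the threshold is known exactly.

\begin{Thm}[Enomoto, Jackson, Katerinis and Saito~\cite{EJKS}]\label{ThmA}
Every $2$-tough graph of order at least $3$ has a $2$-factor.
For every $\varepsilon>0$, there are arbitrarily large $(2-\varepsilon)$-tough graphs with no $2$-factor.
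\end{Thm}

Enomoto~\cite{E} showed that it suffices to assume $|X|\geq 2\omega(G-X)-1$ for every cut $X$.
Shan~\cite{Sh} recently proved that the second assertion of Theorem~\ref{ThmA} remains true among triangle-free graphs.
Toughness $2$ does not force a Hamiltonian cycle, as Bauer, Broersma and Veldman~\cite{BBV} showed, although it does force a fractional one~\cite{Fr}.
It is therefore natural to ask which short cycles can be excluded from the $2$-factor in Theorem~\ref{ThmA}.
The first case is the following.

\begin{ques}\label{q1}
Does every $2$-tough graph of order at least $4$ have a triangle-free $2$-factor?
\end{ques}

We recall this question from the literature surveyed in \cite{BBS}, in connection with van den Heuvel.
We have not been able to check this attribution, and we know of no published answer.

Theorem~\ref{ThmA} is deduced from Tutte's factor theorem, and this route becomes difficult once short cycles are forbidden.
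Triangle-free $2$-factors can be found in polynomial time by a long argument of Hartvigsen~\cite{H}.
When cycles of length $4$ are forbidden as well, we know of no published characterization (see \cite{IKT,NT} for partial algorithmic results).
When cycles of length at most $5$ are forbidden, the problem is {\bf NP}-complete (see \cite{CP}).

Egawa and Furuya overcame a similar difficulty for paths.
They excluded components of order three from a path-factor, although the corresponding decision problem is {\bf NP}-complete.
Below, $c_{i}$ counts components of order $i$.

\begin{Thm}[Egawa and Furuya~\cite{EF}]\label{ThmB}
A graph $G$ has a path-factor with no component of order $3$ provided that $c_{1}(G-X)+\frac{2}{3}c_{3}(G-X)\leq \frac{4}{3}|X|+\frac{1}{3}$ for each $X\subseteq V(G)$.
\end{Thm}

Their proof needs no characterization of the factor.
They pass to an extremal situation, shrink each small piece to a single weighted vertex, and make exchanges until these are blocked.
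A count on the blocked part then contradicts the condition on components.
We treat the analogous problem for cycles, and our proof also uses an extremal situation and exchanges.
Our main result answers Question~\ref{q1} and also settles the next case.

\begin{thm}\label{thm1}
Let $G$ be a graph of order at least $5$.
If $\omega(G-X)\leq \frac{1}{2}|X|+\frac{1}{2}$ for every cut $X$ of $G$, then $G$ has a $2$-factor in which every cycle has length at least $5$.
\end{thm}

The only $2$-tough graph of order $4$ is $K_{4}$, so we obtain the following.

\begin{cor}\label{cor1}
Every $2$-tough graph of order at least $4$ has a triangle-free $2$-factor.
If the order is at least $5$, then cycles of length $4$ can be avoided as well.
\end{cor}

Sections~\ref{sec2}--\ref{sec4} contain the proof of Theorem~\ref{thm1}.
The coefficient of $|X|$ is best possible by Theorem~\ref{ThmA}, and the additive constant is best possible by Subsection~\ref{sec5.1}.

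Three ingredients come from earlier work.
We make exchanges by means of a theorem of Kobayashi, Szab\'{o} and Takazawa~\cite{KST}.
Our extremal situation is a saturation, modeled on Lov\'{a}sz's proof of Tutte's theorem~\cite{L}.
The device of sparing one vertex in each odd component when forming the final cut goes back to \cite{EJKS}.
We also use the following fact.

\begin{fact}\label{fact1}
In a $3$-connected graph of order at least $5$, every vertex lies on a cycle of length at least $5$.
\end{fact}
\begin{proof}
Let $Q$ be a longest cycle through the given vertex, and suppose that $|V(Q)|\leq 4$.
A vertex outside $Q$ sends a fan of three paths to $Q$.
Two of them end at consecutive vertices of $Q$, and so $Q$ can be extended.
\end{proof}

Corollary~\ref{cor1} cannot be pushed much further: in Subsection~\ref{sec5.2} we observe that some $2$-tough graphs have a cycle of length at most $8$ in every $2$-factor.
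This leaves three cases.

\begin{ques}\label{q2}
Let $g\in\{5,6,7\}$.
Does every $2$-tough graph of order greater than $g$ have a $2$-factor with no cycle of length at most $g$?
\end{ques}

\section{Systems and an exchange property}\label{sec2}

The proof modifies $G$ repeatedly, so we work with objects slightly more general than graphs.
A {\it system} $\Sigma$ has a finite vertex set $V$, partitioned into {\it active} vertices and {\it centers}, together with the following items:
\begin{enumerate}[{\upshape(1)}]
\item {\it solid edges}, which form a graph on the active vertices;
\item {\it soft edges}, which form a multigraph on the active vertices;
\item {\it rays}, each of which has an active vertex as its {\it base} and can supply one edge joining its base to any vertex of $V$;
\item {\it free edges}, each of which can supply one edge joining any two vertices of $V$.
\end{enumerate}
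The edge supplied by a ray or a free edge may be a loop, and it is never regarded as solid.
We say that a vertex {\it has a loop} if there is a soft loop at it.
An active vertex which has no loop is {\it bare}.

A {\it subgraph} of $\Sigma$ is a multigraph on $V$ consisting of some solid edges, some soft edges, and at most one edge supplied by each ray and each free edge.
A {\it short cycle} is a cycle of length $3$ or $4$ all of whose edges are solid.
A subgraph is {\it admissible} if it contains no short cycle and has at most two solid edges at each vertex.
A {\it factor} of $\Sigma$ is a $2$-regular admissible subgraph.

The {\it deficiency} of a subgraph $F$ is the vector given by $\df_{F}(v)=2-d_{F}(v)$.
We write it as a formal sum of vertices, and for $P\subseteq V$ we abbreviate $\sum_{v\in P}2v$ to $2P$.
For instance, if $F$ has deficiency $x+y+2P$, then $F$ consists of an $x$--$y$ path, the isolated vertices of $P$, and cycles.
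A vector is {\it attained} if it is the deficiency of an admissible subgraph.

Let $\alpha,\beta\in\mathbb{Z}^{V}$ and $\alpha(v)\neq\beta(v)$.
The {\it step at $v$} from $\alpha$ toward $\beta$ moves the $v$-coordinate of $\alpha$ one unit closer to $\beta(v)$.
Let $J\subseteq\mathbb{Z}^{V}$ be a nonempty set of vectors with even coordinate sums.
Then $J$ is a {\it jump system} if, for all $\alpha,\beta\in J$, every step from $\alpha$ toward $\beta$ can be followed by a second step toward $\beta$ which ends in $J$.
We use two known results.

\begin{Thm}[Bouchet and Cunningham~\cite{BC}]\label{ThmC}
If $J$ and $J'$ are jump systems in $\mathbb{Z}^{V}$, then so is $\{\alpha+\alpha'\mid \alpha\in J,\ \alpha'\in J'\}$.
\end{Thm}

\begin{Thm}[Kobayashi, Szab\'{o} and Takazawa~\cite{KST}]\label{ThmD}
In any graph, the degree vectors of the spanning subgraphs with maximum degree at most $2$ and no cycle of length at most $4$ form a jump system.
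\end{Thm}

\begin{lem}\label{lem-ex}
Let $F$ and $F'$ be admissible subgraphs of a system, and let $v$ be a vertex with $\df_{F}(v)\neq\df_{F'}(v)$.
Then there is an admissible subgraph $F''$ such that
\begin{enumerate}[{\upshape(i)}]
\item $\df_{F''}$ arises from $\df_{F}$ by two successive steps toward $\df_{F'}$, the first of which is at $v$, and
\item every solid edge of $F''$ belongs to $F$ or to $F'$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem~\ref{ThmD} to the graph formed by the solid edges of $F$ and $F'$.
The degree vectors contributed by one soft edge or one ray form a jump system, because any two of them are two steps apart.
A free edge contributes all nonnegative integer vectors with coordinate sum $0$ or $2$, and these also form a jump system.
By Theorem~\ref{ThmC}, the degree vectors of the admissible subgraphs satisfying (ii) form a jump system.
It contains $d_{F}$ and $d_{F'}$, and the lemma follows.
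\end{proof}

We refer to an application of Lemma~\ref{lem-ex} as {\it moving $F$ toward $F'$ at $v$}.

\section{Short cycles in a saturated system}\label{sec3}

A short cycle $Q$ is {\it critical} if $2V(Q)$ is attained.
In that case we fix an admissible subgraph $F_{Q}$ with this deficiency.
A system is {\it saturated} if
\begin{enumerate}[{\bf (S1)}]
\item $2c$ is attained for every bare vertex $c$, and
\item every solid edge lies on a critical cycle.
\end{enumerate}

\begin{lem}\label{lem-sat}
A system with no factor can be turned into a saturated system with no factor by adding loops at bare vertices and making solid edges soft.
In the resulting system, every critical cycle contains a bare vertex, and no ray is based at a bare vertex.
\end{lem}
\begin{proof}
If $c$ is bare and $2c$ is not attained, then adding a loop at $c$ creates no factor.
If a solid edge $e$ lies on no critical cycle, then making $e$ soft creates no factor.
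Indeed, in a new factor the cycle through $e$ would have been short, and deleting its edges shows that it would have been critical.
We repeat these operations as long as possible.

If all vertices of a critical cycle $Q$ had loops, then $F_{Q}$ together with these loops would be a factor.
A subgraph with deficiency $2c$ uses no ray based at $c$.
Such a ray could therefore supply a loop at $c$ and complete a factor, so none exists when $c$ is bare.
\end{proof}

We now define two operations on a saturated system $\Sigma$ with no factor.

To {\it discard} two active vertices $a$ and $b$, delete them together with the solid and soft edges at them and the rays based at them, and add one free edge.

Let $c$ be a bare vertex.
Let $M(c)$ be the set of vertices other than $c$ which lie on critical cycles through $c$.
A {\it cross edge} of $c$ is an edge which lies on such a cycle and is not incident with $c$.
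To {\it collapse} $\Sigma$ at $c$, do the following:
\begin{enumerate}[{\bf (C1)}]
\item delete the solid edges at $c$ and the cross edges of $c$, and add one ray based at each vertex of $M(c)$;
\item replace each soft edge $cy$ by a ray based at $y$;
\item make $c$ a center.
\end{enumerate}
The rays added in (C1) and (C2) receive the {\it label} $c$.

The following theorem is the core of the proof of Theorem~\ref{thm1}.

\begin{thm}\label{thm2}
Let $\Sigma$ be a saturated system with no factor.
\begin{enumerate}[{\upshape(i)}]
\item If $cazbc$ is a critical cycle in which $c$ and $z$ are bare, then discarding $a$ and $b$ gives a system with no factor.
\item Suppose that there is no such cycle, and let $c$ be a bare vertex.
Then every vertex of $M(c)$ has a loop, and collapsing at $c$ gives a system with no factor.
\end{enumerate}
\end{thm}

The proof runs as follows.
We first show that no solid edge joins two bare vertices.
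Hence a critical cycle has either two opposite bare vertices or just one bare vertex.
In the first case, deleting the other two vertices leaves total deficiency at least $4$.
In the second case, all critical cycles through $c$ can be vacated simultaneously, and this lets us treat their union as a single vertex.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We begin with three simple observations.

\begin{claim}\label{cl1}
\begin{enumerate}[{\upshape(a)}]
\item Suppose that a $2$-regular subgraph is obtained from an admissible subgraph by adding loops and a nonempty set of solid edges, and that all added solid edges lie on one cycle.
Then this cycle is critical.
\item Let $F$ be an admissible subgraph with deficiency $2P$.
If a solid edge of $F$ is replaced by a solid path with the same ends and with inner vertices in $P$, then the result is admissible.
\item Let $Q$ be a critical cycle of length $4$, and let $xy\in E(Q)$.
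No admissible subgraph which avoids $E(Q)$ has deficiency $2V(Q)-x-y$.
\end{enumerate}
\end{claim}
\begin{proof}
In (a), the cycle is short because $\Sigma$ has no factor, and deleting its edges leaves an admissible subgraph.
In (b), the cycle being lengthened already had length at least $5$ or contained an edge which is not solid.
In (c), add the path $Q-xy$.
By (a) the new cycle is short, so the subgraph contains the solid edge $xy$, a contradiction.
\end{proof}

\begin{claim}\label{cl2}
No solid edge joins two bare vertices.
\end{claim}
\begin{proof}
Suppose that $cc'$ is such an edge.
By (S1), there are admissible subgraphs $F$ and $F'$ with deficiencies $2c$ and $2c'$.
Move $F$ toward $F'$ at $c$.
Since there is no factor, the result has deficiency $c+c'$, and it does not contain the solid edge $cc'$.
Adding $cc'$ produces a critical cycle $Q$ by Claim~\ref{cl1}(a).
The other edge of $Q$ at $c$ lies in $F'$, and the other edge of $Q$ at $c'$ lies in $F$.

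If $Q=cac'c$, then replacing $ca$ in $F'$ by the path $cc'a$ gives a factor by Claim~\ref{cl1}(b).
Thus $Q=cabc'c$ with $ca\in E(F')$ and $bc'\in E(F)$.
By symmetry, we may assume that $ab\in E(F)$.
Put $F_{1}=F-\{ab,bc'\}$.
Then $F_{1}$ avoids $E(Q)$ and has deficiency $a+c'+2b+2c$.
It contains no solid edge $ac'$, because $F$ is admissible.

The deficiency of $F'-E(Q)$ vanishes outside $V(Q)$, and it equals $1$ at $c$ and $2$ at $c'$.
Move $F_{Q}$ toward $F'-E(Q)$ at $c$.
The second step is at $a$ or $b$, and Claim~\ref{cl1}(c) rules out $a$.
Hence we obtain an admissible subgraph $F_{2}$ which avoids $E(Q)$ and has deficiency $b+c+2a+2c'$.

Now move $F_{1}$ toward $F_{2}$ at $c$.
The second step is at $a$, $c'$ or $b$, and Claim~\ref{cl1}(c) rules out $a$ and $c'$.
So the result $F_{3}$ has deficiency $a+b+c+c'$.
It contains neither an edge of $Q$ nor a solid edge $ac'$, so it has at most one solid edge inside $V(Q)$.
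One of the two perfect matchings of $Q$ joins the two paths of $F_{3}$ into a single cycle.
This cycle is not short, which contradicts Claim~\ref{cl1}(a).
\end{proof}

\begin{claim}\label{cl3}
Let $Q=cazbc$ be a critical cycle in which $c$ and $z$ are bare.
Then none of $2a+2b+2c$, $2a+2b+2z$ and $2a+2b+c+z$ is attained.
\end{claim}
\begin{proof}
By Claim~\ref{cl2}, $a$ and $b$ have loops, and no solid edge joins $c$ and $z$.
Let $F$ be any admissible subgraph with deficiency $2z$.
If $c$ has an edge in $F-E(Q)$, move $F_{Q}$ toward $F-E(Q)$ at $c$.
By Claim~\ref{cl1}(c), the second step is again at $c$.
Consequently
\begin{align}
\mbox{$F$ contains $ac$ and $cb$, or $2a+2b+2z$ is attained.}\label{eq1}
\end{align}

Suppose that an admissible subgraph $F_{1}$ has deficiency $2a+2b+2c$.
We treat the two alternatives in (\ref{eq1}) separately.

\medskip\noindent
\textbf{Case 1:} $F$ contains $ac$ and $cb$.

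The subgraph $F_{2}=F-\{ac,cb\}$ has deficiency $a+b+2c+2z$.
Since $F$ is admissible, $F_{2}$ has no solid $a$--$b$ path of length at most $2$.
Both $F_{1}$ and $F_{2}$ avoid $E(Q)$.
Move $F_{2}$ toward $F_{1}$ at $z$.
By Claim~\ref{cl1}(c), the second step is not at $a$ or $b$, so the result has deficiency $a+b+2c$.
Adding the path $acb$ and applying Claim~\ref{cl1}(a), we see that the result contains a solid $a$--$b$ path of length at most $2$.
Each edge of this path is incident with $a$ or $b$, and these vertices are isolated in $F_{1}$.
Hence the path lies in $F_{2}$, a contradiction.

\medskip\noindent
\textbf{Case 2:} An admissible subgraph $F_{2}$ has deficiency $2a+2b+2z$.

Move $F_{1}$ toward $F_{2}$ at $c$.
The vector $2a+2b$ is not attained, because $a$ and $b$ have loops.
So the result has deficiency $2a+2b+c+z$.
Adding the path $caz$ and the loop at $b$ produces a critical cycle $cazuc$ with $u\neq b$.
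Since $z$ is isolated in $F_{2}$, the edge $uz$ lies in $F_{1}$.
Replace it in $F_{1}$ by the path $ucaz$, and add the loop at $b$.
By Claim~\ref{cl1}(b) this gives a factor, a contradiction.

\medskip
Thus $2a+2b+2c$ is not attained, and by symmetry neither is $2a+2b+2z$.
By (\ref{eq1}), $F$ contains both edges of $Q$ at $c$.

Finally, suppose that $2a+2b+c+z$ is attained.
As in Case~2, we obtain a critical cycle $cazuc$ with $u\neq b$.
The preceding conclusion applies to this cycle too.
Hence $F$ contains $ca$, $cb$ and $cu$, which is impossible.
\end{proof}

We can now prove (i).
Let $Q=cazbc$, and suppose that the new system has a factor.
Deleting the edge supplied by the new free edge, if it is used, gives an admissible subgraph of $\Sigma$.
Its deficiency is $2a+2b+\xi$, where $\xi$ is a sum of at most two vertices outside $\{a,b\}$.
Among all admissible subgraphs with a deficiency of this form, choose $F$ with the least total deficiency outside $V(Q)$.

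If $\df_{F}(x)>0$ for some $x\notin V(Q)$, move $F$ toward $F_{Q}$ at $x$.
The second step lowers the deficiency outside $V(Q)$ or raises it at $c$ or $z$.
In either case the choice of $F$ is contradicted.
Since the total deficiency is even, it follows that $\xi\in\{0,2c,2z,c+z\}$.
The first value is impossible because $a$ and $b$ have loops, and the others are excluded by Claim~\ref{cl3}.
This proves (i).

\medskip
We turn to (ii).
By Claim~\ref{cl2} and the assumption of (ii), $c$ is the only bare vertex on each critical cycle through $c$.
Hence every vertex of $M=M(c)$ has a loop.
Adding loops to $F_{Q}$, where $Q$ is a critical cycle through $c$ and $y$, we see that
\begin{align}
\mbox{$2c+2y$ is attained for every $y\in M$.}\label{eq2}
\end{align}
Let $N$ be the set of vertices joined to $c$ by solid edges.
By (S2), $N\subseteq M$.
A vertex of $M-N$ is opposite to $c$ on a critical cycle of length $4$, so it is joined by solid edges to two vertices of $N$.
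Below, cross edges are those of $c$.

\begin{claim}\label{cl4}
Let $y,y'\in M$ be distinct, and let $P\subseteq M-\{y,y'\}$.
Suppose that $y,y'\in N$ or $N\subseteq P\cup\{y,y'\}$.
If an admissible subgraph has deficiency $2c+y+y'+2P$, then its $y$--$y'$ path consists of cross edges.
\end{claim}
\begin{proof}
There is a solid $y$--$y'$ path through $c$ whose other inner vertices lie in $P$.
If $y,y'\in N$, take $ycy'$.
If exactly one of them, say $y'$, lies in $N$, take $yacy'$ with $a\in N-\{y'\}$.
If neither does, take $yaca'y'$ with distinct $a,a'\in N$.
Add this path, and add the loops at the remaining vertices of $P$.
By Claim~\ref{cl1}(a), the resulting cycle through $c$ is critical.
\end{proof}

\begin{claim}\label{cl5}
The vector $2c+2M$ is attained.
\end{claim}
\begin{proof}
Write $M=\{y_{1},\ldots,y_{m}\}$ with the vertices of $N$ listed first, and put $P_{j}=\{y_{1},\ldots,y_{j}\}$.
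We show by induction that $2c+2P_{j}$ is attained.
For $j=0$ this is (S1).

Let $j\geq 1$.
Move a subgraph attaining $2c+2P_{j-1}$ toward one attaining $2c+2y_{j}$ (see (\ref{eq2})) at $y_{j}$.
If the second step is at $y_{j}$, we are done.
Otherwise it is at some $y'\in P_{j-1}$, and the result has deficiency $2c+y_{j}+y'+2(P_{j-1}-\{y'\})$.
By the choice of the ordering, Claim~\ref{cl4} applies, and so the $y_{j}$--$y'$ path consists of cross edges.
Its inner vertices lie in $M$ and therefore have loops.
Deleting the edges of this path and adding these loops, we attain $2c+2P_{j}$.
\end{proof}

Let $B$ be an admissible subgraph with deficiency $2c+2M$.
Suppose that the collapsed system has a factor.
Delete from it all edges supplied by the new rays.
For each ray from (C2) that was used, put back the corresponding soft edge $cy$.
This gives an admissible subgraph $F$ of $\Sigma$ such that
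\begin{enumerate}[{\bf (F1)}]
\item $F$ contains no cross edge and no solid edge at $c$, and
\item $\df_{F}(v)\geq 0$ for every $v\neq c$.
\end{enumerate}
Note that $\df_{F}(c)$ may be negative.

Let $Y\subseteq M$ be the set of bases of those rays from (C1) that were used.
The total deficiency of $F$ is $2|Y|$, and $\df_{F}(y)\geq 1$ for $y\in Y$.
Let $o(F)$ denote the number of vertices of $M$ with deficiency exactly $1$.
Then $\sum_{v\in M}\df_{F}(v)\geq 2|Y|-o(F)$, and hence
\begin{enumerate}[{\bf (F1)}]
\setcounter{enumi}{2}
\item $\sum_{v\notin M}\df_{F}(v)\leq o(F)$.
\end{enumerate}
Among all admissible subgraphs satisfying (F1)--(F3), choose $F$ with the least total deficiency outside $M\cup\{c\}$.

Suppose that $\df_{F}(x)>0$ for some $x\notin M\cup\{c\}$, and move $F$ toward $B$ at $x$.
Properties (F1) and (F2) are preserved, because $B$ has no edge meeting $M\cup\{c\}$.
The first step lowers the left side of (F3) by $1$.
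The second step changes exactly one side of (F3), and changes it by $1$.
So (F3) is preserved too, and this contradicts the choice of $F$.
Therefore $\df_{F}$ vanishes outside $M\cup\{c\}$, and $\df_{F}(c)\leq o(F)$.

\medskip\noindent
\textbf{Case 1:} $\df_{F}(c)<2$.

Move $B$ toward $F$ at $c$.
The vector $2M$ is not attained, because all vertices of $M$ have loops.
So the result has deficiency $c+y+2(M-\{y\})$ for some $y\in M$.
By (F1), its edge at $c$ is not solid.
Add the solid edge $cy$ if $y\in N$, and otherwise add a solid path $cay$ with $a\in N$.
Then add the loops at the remaining vertices of $M$.
The new cycle through $c$ is not short, which contradicts Claim~\ref{cl1}(a).

\medskip\noindent
\textbf{Case 2:} $\df_{F}(c)=2$.

Since $o(F)\geq 2$, there is $y\in M$ with $\df_{F}(y)=1$.
Move $B$ toward $F$ at $y$.
The second step is at some $y'\in M-\{y\}$, so the result has deficiency $2c+y+y'+2(M-\{y,y'\})$.
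By (F1) it contains no cross edge, which contradicts Claim~\ref{cl4}.

\medskip
Both cases are impossible, and (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

We need the min-max formula for simple $b$-matchings.
For a multigraph $H$ and $b:V(H)\to\mathbb{Z}_{\geq 0}$, a {\it simple $b$-matching} is an edge set in which each vertex $v$ has degree at most $b(v)$.
We write $e(W)$ for the number of edges inside $W$, loops included, and $e(K,W)$ for the number of edges between $K$ and $W$.

\begin{Thm}[see {\cite[Chapters 32 and 33]{Sch}}]\label{ThmE}
The maximum size of a simple $b$-matching of $H$ is the minimum of
\begin{align}
b(S)+e(W)+\sum_{K}\left\lfloor\frac{b(K)+e(K,W)}{2}\right\rfloor\label{eq3}
\end{align}
over disjoint sets $S,W\subseteq V(H)$, where $K$ ranges over the vertex sets of the components of $H-(S\cup W)$.
\end{Thm}

Let $G$ satisfy the hypothesis of Theorem~\ref{thm1}.
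Every cut has at least three vertices, so $G$ is $3$-connected.
Suppose that $G$ has no $2$-factor of the required kind.
Regard $G$ as a system in which all vertices are active and all edges are solid.
This system has no factor.

We repeat the following round.
First saturate the system by Lemma~\ref{lem-sat}, and stop if no bare vertex remains.
Otherwise discard two vertices as in Theorem~\ref{thm2}(i) if this is possible, and collapse at a bare vertex as in Theorem~\ref{thm2}(ii) if it is not.
Each completed round reduces the number of active vertices, so the process stops.

Let $\Sigma$ be the final system.
It has no factor, and all its active vertices have loops.
By Lemma~\ref{lem-sat} it has no critical cycle, and so by (S2) it has no solid edge.
Let $U$ be its set of active vertices, $C$ its set of centers, and $k$ its number of free edges.
The set $X_{0}$ of discarded vertices has size $2k$.

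An edge of $G-X_{0}$ which is not a soft edge of $\Sigma$ was removed in a collapse.
We call such an edge {\it hidden}.
By (C1) and (C2), the following holds.
\begin{enumerate}
\item[{\bf (H)}] For each hidden edge there is $c\in C$ such that each end of the edge is either $c$ or the base of a ray labeled $c$.
\end{enumerate}
For $K\subseteq U$, let $r(K)$ be the number of rays based in $K$.

\begin{claim}\label{cl6}
There is a set $S\subseteq U$ such that
\begin{align}
k+|S|+\sum_{K\in\mathcal{K}}\left\lfloor\frac{r(K)}{2}\right\rfloor\leq |C|-1,\label{eq4}
\end{align}
where $\mathcal{K}$ consists of the vertex sets of the components formed by the soft edges on $U-S$.
\end{claim}
\begin{proof}
Let $H$ be the multigraph on $U$ and a new vertex $w$ which has all soft edges of $\Sigma$ and one edge $uw$ for each ray based at $u$.
Put $b(u)=2$ for $u\in U$, and $b(w)=2|V(G)|$.
Let $\nu$ be the maximum size of a simple $b$-matching of $H$.

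Suppose that $\nu+k\geq |U|+|C|$.
Take a simple $b$-matching with $m$ edges and an integer $k'$ with $0\leq k'\leq k$ and $m+k'=|U|+|C|$.
Let $h$ of the $m$ edges be incident with $w$.
The total amount by which the degrees on $U\cup C$ fall short of $2$ is $2(|U|+|C|)-(2m-h)=h+2k'$.
We can fill these places with the second ends of the $h$ corresponding rays and with both ends of $k'$ free edges.
This gives a factor of $\Sigma$, a contradiction.
Thus $\nu\leq |U|+|C|-k-1$.

Choose $S$ and $W$ minimizing (\ref{eq3}), with $W$ as small as possible.
Since $b(w)$ is large, $w\in W$.
Suppose that $u\in W\cap U$.
Let $j$ be the number of edges from $u$ to $W-\{u\}$.
Let $K_{1},\ldots,K_{s}$ be the components of $H-(S\cup W)$ adjacent to $u$, and put $e_{i}=e(K_{i},W)$.
Since $u$ has a loop, the edges at $u$ inside $W$ and the sets $K_{i}$ together contribute at least
\[
1+j+\sum_{i}\left(|K_{i}|+\lfloor e_{i}/2\rfloor\right)
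\]
to (\ref{eq3}).
If $u$ is removed from $W$, then this contribution is replaced by that of one component, which is at most
\[
1+\sum_{i}|K_{i}|+\left\lfloor\frac{j+\sum_{i}(e_{i}-1)}{2}\right\rfloor .
\]
This is no larger, because $e_{i}-1\leq 2\lfloor e_{i}/2\rfloor$.
The choice of $W$ is contradicted, so $W=\{w\}$.
Now (\ref{eq3}) equals $|U|+|S|+\sum_{K\in\mathcal{K}}\lfloor r(K)/2\rfloor$, and (\ref{eq4}) follows.
\end{proof}

\begin{claim}\label{cl7}
$|C|\geq 2$.
\end{claim}
\begin{proof}
By (\ref{eq4}), $C\neq\emptyset$.
Suppose that $C=\{c\}$.
Then $k=0$, $S=\emptyset$, and $r(K)\leq 1$ for every $K\in\mathcal{K}$.
Every edge of $G$ leaving $K$ is hidden, so by (H) its end in $K$ is the base of the only ray based in $K$.
Since $G$ is $2$-connected, each $K$ is a single vertex.

Hence all edges of $G-c$ are hidden.
They were therefore cross edges in the collapse at $c$, which is the only collapse that took place.
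As $G-c$ has no isolated vertex, $M(c)=V(G)-\{c\}$.
Just before the collapse, every vertex other than $c$ had a loop by Theorem~\ref{thm2}(ii), and every edge of $G$ was solid or soft.
By Fact~\ref{fact1}, $G$ has a cycle of length at least $5$ through $c$.
Together with the loops at the other vertices, this cycle was a factor of the system at that time, a contradiction.
\end{proof}

For $K\in\mathcal{K}$, let $A_{K}$ be the set of bases of rays in $K$.
If $|A_{K}|\leq 2\lfloor r(K)/2\rfloor$, put $X_{K}=A_{K}$.
Otherwise $|A_{K}|=r(K)$ is odd, so each vertex of $A_{K}$ is the base of exactly one ray.
In this case let $X_{K}$ consist of all vertices of $A_{K}$ but one.
In both cases $|X_{K}|\leq 2\lfloor r(K)/2\rfloor$, and at most one ray is based in $K-X_{K}$.

Put $X=X_{0}\cup S\cup\bigcup_{K\in\mathcal{K}}X_{K}$.
By (\ref{eq4}),
\begin{align}
|X|\leq 2k+|S|+2\sum_{K\in\mathcal{K}}\left\lfloor\frac{r(K)}{2}\right\rfloor\leq 2|C|-2.\label{eq5}
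\end{align}

Give each center $c$ the color $c$.
If a ray labeled $c$ is based in $K-X_{K}$, give every vertex of $K-X_{K}$ the color $c$.
Give all other vertices of $G-X$ one additional color.
A soft edge of $G-X$ lies inside some $K-X_{K}$, so its ends have the same color.
By (H), the same is true of every hidden edge of $G-X$.
Hence distinct centers lie in distinct components of $G-X$.

By Claim~\ref{cl7}, $X$ is a cut.
By (\ref{eq5}), $\omega(G-X)\geq |C|\geq\frac{1}{2}|X|+1$.
This contradicts the hypothesis, and Theorem~\ref{thm1} is proved.
\qed

\section{Examples}\label{sec5}

The examples below limit possible improvements of the hypothesis and of the conclusion of Theorem~\ref{thm1}.

\subsection{Graphs without a triangle-free $2$-factor}\label{sec5.1}

Let $p\geq 3$ be odd.
Take disjoint cliques $A=\{a_{1},\ldots,a_{p}\}$ and $B=\{b_{1},\ldots,b_{p}\}$.
For each $i$, add the edge $a_{i}b_{i}$ and a new vertex $t_{i}$ adjacent to $a_{i}$ and $b_{i}$.
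Call the resulting graph $G_{p}$.

A triangle-free $2$-factor of $G_{p}$ would contain both edges at each $t_{i}$, and hence no edge $a_{i}b_{i}$.
Exactly $p$ of its edges would then leave $A$, which is impossible because $p$ is odd.
So $G_{p}$ has no triangle-free $2$-factor.

\begin{lem}\label{lem5.1}
Every $X\subseteq V(G_{p})$ satisfies $\omega(G_{p}-X)\leq\frac{1}{2}|X|+1$.
\end{lem}
\begin{proof}
Let $j$ be the number of indices $i$ with $a_{i},b_{i}\in X$.
At most $j$ components of $G_{p}-X$ avoid $A\cup B$, and at most two meet it.
Since $|X|\geq 2j$, we may assume that $\omega(G_{p}-X)=j+2$.
Then $A-X$ and $B-X$ are nonempty and lie in different components.
Hence $X$ meets every pair $\{a_{i},b_{i}\}$, and at least two pairs are not contained in $X$.
This gives $|X|\geq 2j+2$, as required.
\end{proof}

Since $2\omega(G-X)-|X|$ is an integer, the next proposition shows that the additive constant in Theorem~\ref{thm1} cannot be improved.

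\begin{prop}\label{prop5.1}
Infinitely many graphs $G$ satisfy $\omega(G-X)\leq\frac{1}{2}|X|+1$ for every cut $X$ and have no triangle-free $2$-factor.
\end{prop}

\subsection{Graphs with a cycle of length at most $8$ in every $2$-factor}\label{sec5.2}

Here we use a known construction.

\begin{Thm}[Bauer, Broersma and Veldman~\cite{BBV}]\label{ThmF}
There is a graph $L$ of order $8$ with two vertices $u$ and $v$, not joined by a Hamiltonian path, for which the following holds.
Let $l\geq 2$ and $m\geq 1$.
Take $m$ disjoint copies of $L$, make the $2m$ copies of $u$ and $v$ pairwise adjacent, and join the result to $K_{l}$.
The graph $G(l,m)$ so obtained is $\frac{l+4m}{2m+1}$-tough.
\end{Thm}

Let $F$ be a $2$-factor of $G(l,2l+1)$.
At most $2l$ edges of $F$ leave $K_{l}$, so some copy of $L$ is joined to $K_{l}$ by no edge of $F$.
Edges of $F$ can leave this copy only at $u$ and $v$.
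If no cycle of $F$ lay inside the copy, then $F$ would induce a Hamiltonian $u$--$v$ path of $L$ there.
Thus $F$ has a cycle of length at most $8$.
Since $G(l,2l+1)$ is $\frac{9l+4}{4l+3}$-tough, we have the following.

\begin{prop}\label{prop5.2}
For every $t<\frac{9}{4}$, there are infinitely many $t$-tough graphs in which every $2$-factor has a cycle of length at most $8$.
\end{prop}

\end{document}
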